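\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\pp}{\mathfrak p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Result 1}
\newtheorem*{main2}{Main Result 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Remarkstar}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Irregular sets, the $\beta$-transformation and Fourier decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-empty irregular set for the $\beta$-transformation has Lebesgue measure zero and Hausdorff dimension one. We study when it can be seen by a measure whose Fourier transform decays. There is an absolute constant $C$ such that, for every real $\beta>1$, a measure with decay $O(|\xi|^{-C/\log\beta})$ is carried by the generic points of the Parry measure. For almost every large $\beta$, this exponent is sharp up to the value of $C$. For algebraic $\beta$, decay faster than every power of $\log|\xi|$ forces the same conclusion if and only if $\beta$ is a Pisot or Salem number.
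\end{abstract}

\maketitle

\section{Introduction}
Let $X=[0,1)$, let $\beta>1$ and let $f_\beta(x)=\beta x \bmod 1$. The irregular set of a function $\varphi\in C([0,1])$ is
\[
\widehat X(\varphi,f_\beta):=\Big\{x\in X:\ \frac1n\sum_{i=0}^{n-1}\varphi(f_\beta^i x)\mbox{ does not converge}\Big\}.
\]
There are two established ways to ask how large such a set is. One is through dimension theory, following Barreira and Schmeling \cite{BS}. Thompson \cite{Tho} used the almost specification property to prove that, for every $\beta$, a non-empty irregular set has full entropy and Hausdorff dimension $1$. The other is through Lebesgue measure, as in the problem of Takens \cite{Tak} on historic behaviour. For $f_\beta$ the irregular set is null, because Lebesgue almost every point is generic for the Parry measure. Such points are called $\beta$-normal.

Between these two viewpoints lie the measures whose Fourier transform decays. They may be singular, but they inherit many of the almost sure properties of Lebesgue measure. For integer $\beta$, their relation to irregular sets is well understood. The theorem of Davenport, Erd\H{o}s and LeVeque \cite{DEL} implies that $\mu$-almost every point is normal as soon as $\widehat\mu(\xi)=O((\log\log|\xi|)^{-1-\epsilon})$, and Lyons \cite{Ly} showed that this rate is essentially optimal. The criterion is a standard way to find normal numbers in thin sets.

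For non-integer $\beta$, the classical argument controls the sequence $\beta^nx \bmod 1$, which is no longer the orbit of $x$. Algom \cite[\S4.2]{Al} discusses this obstacle to Fourier methods. He also observes that, for many $\beta>2$, there is a Cantor measure with power decay whose support contains no $\beta$-normal point. Normality in non-integer bases has therefore been approached by other means, notably the scenery flow criterion of Hochman and Shmerkin \cite{HS} for Pisot bases, which needs information on the small scale geometry of the measure.

We prove a criterion which holds in every real base and uses nothing except the size of $\widehat\mu$, and we show that it has the right order. Recall that the Fourier dimension of a Borel set is the supremum of the $s\in[0,1]$ for which the set carries a probability measure with $\widehat\mu(\xi)=O(|\xi|^{-s/2})$.

\begin{main}
There are absolute constants $c,C>0$ with the following properties. For every $\beta>1$, the set of points which are not $\beta$-normal, and hence every irregular set, has Fourier dimension at most $C/\log\beta$. For Lebesgue almost every $\beta\geq1600$, the irregular set of $\varphi(x)=x$ has Fourier dimension at least $c/\log\beta$.
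\end{main}

For individual bases, the answer depends on arithmetic. We say that $\mu$ has superlogarithmic decay if $\widehat\mu(\xi)=O((\log|\xi|)^{-A})$ for every $A>0$.

\begin{main2}
Let $\beta>1$ be algebraic. If $\beta$ is a Pisot or Salem number, then every measure with superlogarithmic decay is carried by $\beta$-normal points. Otherwise, every non-empty irregular set carries measures with superlogarithmic decay and dimension arbitrarily close to $1$.
\end{main2}

The first result consists of theorems \ref{all} and \ref{lower}, and the second of theorems \ref{PS} and \ref{exist}. In particular, irregular sets have Fourier dimension $0$ in Salem bases. Theorem \ref{exist} also shows that, outside a set of $\beta$ of Hausdorff dimension $0$, every non-empty irregular set has positive Fourier dimension.

Our proofs of normality do not estimate Weyl sums. We show instead that the image of $\mu$ under $f_\beta^n$, viewed at polynomial resolution and after discarding a negligible part, has density at most a fixed power of $n$. Uniqueness of the measure of maximal entropy then gives equidistribution. For a general base, the main work is to control the discontinuities of $f_\beta$ at a cost per iterate which does not depend on $\beta$.

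In \S\ref{prelim}, we collect facts on $\beta$-expansions and reduce normality to the density estimate. We prove that estimate for arbitrary bases in \S\ref{secall}, and for Pisot and Salem bases in \S\ref{secPS}. In \S\ref{secexist}, we construct measures on irregular sets and say what remains open.

\begin{Remarkstar}
Several ingredients come from earlier work. Lowering a digit to obtain a word which can be freely concatenated is the device behind almost specification for $\beta$-shifts, due to Pfister and Sullivan \cite{PfS}. For Pisot bases, the link between $\beta$-expansions and the sequence $\beta^nx$ goes back to Bertrand-Mathis (see \cite{BM}), and our claim to novelty in theorem \ref{PS} concerns the Salem case. The frequencies in its proof are of the kind used to show that Salem Bernoulli convolutions have no power decay \cite{Ka}, \cite[\S5]{PSS}. Our use of the Subspace Theorem follows the treatment of lacunary series by Corvaja and Zannier \cite{CZ}. Lemma \ref{EKw} is a weighted form of the Erd\H{o}s--Kahane argument \cite[\S6]{PSS}.
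\end{Remarkstar}

\section{Definitions and preliminaries}\label{prelim}
We write $f=f_\beta$ and $S_n\varphi=\sum_{i<n}\varphi\circ f^i$. Let $e(t)=e^{2\pi it}$ and $\widehat\mu(\xi)=\int e(-\xi x)\,d\mu(x)$, and let $\|t\|$ be the distance from $t$ to $\IZ$. The letter $\mu$ always denotes a Borel probability measure on $X$. Implied constants may depend on $\beta$ and $\mu$, while constants called absolute depend on neither.

The Parry measure $\nu_\beta$ is the ergodic $f$-invariant probability measure equivalent to Lebesgue measure \cite{Pa}. A point $x$ is $\beta$-normal if $\frac1nS_n\varphi(x)\to\int\varphi\,d\nu_\beta$ for every $\varphi\in C([0,1])$. A number $\beta>1$ is Pisot or Salem if it is an algebraic integer whose other conjugates all lie in the closed unit disc.

\subsection{Expansions and full words}
The digits of $x\in X$ are $w_j(x)=\lfloor\beta f^{j-1}x\rfloor$ for $j\geq1$. For $w\in\IZ^n$, let $x_w=\sum_{j=1}^nw_j\beta^{-j}$ and let $I(w)$ be the set of points whose first $n$ digits are $w$. We call $w$ admissible if $I(w)\neq\emptyset$. In that case
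\[
I(w)=[x_w,\,x_w+\beta^{-n}r(w))
\]
for a number $r(w)\in(0,1]$, which we call the state of $w$. This follows by induction, together with the following rule. The empty word has state $1$, and for admissible $w$,
\begin{equation}\label{state}
wa\mbox{ is admissible}\iff 0\leq a<\beta r(w),\qquad r(wa)=\min\{1,\beta r(w)-a\}.
\end{equation}
We call $w$ full if $r(w)=1$.

\begin{lemma}\label{full}
(1) The admissible words of length $n$ have at most $n+1$ different states.

(2) Concatenations of full words are full. The words $0^k$ are full, and $10^k$ is full for large $k$.

(3) Subtracting $1$ from the last non-zero digit of an admissible word gives a full word.

(4) There are at least $\beta^n/(n+1)$ full words of length $n$. An interval of length $\beta^{-n}$ contains $x_w$ for at most $2(n+1)$ admissible words $w$ of length $n$.
\end{lemma}

\begin{proof}
By \eqref{state}, $r(wa)$ is either $1$ or the fractional part of $\beta r(w)$. So the state is determined by the number of steps since it last equalled $1$, which gives (1). Part (2) is immediate from \eqref{state}. If $wa$ is admissible and $a\geq1$, then $\beta r(w)-(a-1)>1$, which gives (3).

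The points $x_w$ with $w$ full of length $n$ are $\beta^{-n}$-separated. By (3), $n+1$ translates of this set contain the points $x_w$ for all admissible $w$ of length $n$. The latter points are distinct, and there are at least $\beta^n$ of them because the intervals $I(w)$ partition $X$. This gives (4).
\end{proof}

\subsection{A criterion for normality}
The $\beta$-shift is the closure of the set of digit sequences. It has entropy $\log\beta$ and a unique measure of maximal entropy, which is sent to $\nu_\beta$ by the continuous map $\pi(w)=\sum w_j\beta^{-j}$ \cite{Ho}. We need a standard consequence.

\begin{lemma}\label{LD}
Let $\varphi\in C([0,1])$ and $\epsilon>0$. There is $\kappa>0$ such that, for large $\ell$, the set
\[
B_\ell=\Big\{x:\Big|\frac1\ell S_\ell\varphi(x)-\int\varphi\,d\nu_\beta\Big|\geq\epsilon\Big\}
\]
meets $I(v)$ for at most $\beta^{(1-\kappa)\ell}$ words $v$ of length $\ell$.
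\end{lemma}

\begin{proof}
If not, then along a sequence of $\ell$ we find $\beta^{(1-o(1))\ell}$ points of $B_\ell$ which lie in different intervals $I(v)$ and whose deviations have the same sign. Take the uniform measure on their digit sequences and average it over $\ell$ shifts. By Misiurewicz's argument (see the proof of \cite[Theorem 8.6]{Wa}), any limit of these measures is invariant and has entropy at least $\log\beta$. Its integral of $\varphi\circ\pi$ differs from $\int\varphi\,d\nu_\beta$ by at least $\epsilon$, contradicting uniqueness.
\end{proof}

\begin{lemma}\label{crit}
Let $p\geq0$, and let $g_n:X\to[0,1]$ be Borel functions with $g_n\to1$ $\mu$-almost everywhere. Suppose that for each $K>0$,
\begin{equation}\label{dens}
\int_{f^{-n}I(v)}g_n\,d\mu=O(n^p\beta^{-\ell})
\end{equation}
as $n\to\infty$, uniformly over admissible words $v$ of length $\ell=\lceil K\log n\rceil$. Then $\mu$-almost every point is $\beta$-normal.
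\end{lemma}

\begin{proof}
Fix $\varphi$ and $\epsilon$, and take $\kappa$ from lemma \ref{LD}. Choose $K$ with $K\kappa\log\beta\geq p+2$, and let $\ell_n=\lceil K\log n\rceil$. By \eqref{dens}, the integral of $g_n$ over $f^{-n}B_{\ell_n}$ is $O(n^p\beta^{-\kappa\ell_n})=O(n^{-2})$. This is summable and $g_n\to1$, so almost every $x$ satisfies $f^nx\notin B_{\ell_n}$ for all $n\geq n_0(x)$.

Cut the orbit of such a point at the times $n_{i+1}=n_i+\ell_{n_i}$. The average of $\varphi$ on each piece is within $\epsilon$ of $\int\varphi\,d\nu_\beta$. Since $\ell_n=o(n)$, the same holds for every limit point of $\frac1nS_n\varphi(x)$. Now let $\epsilon\to0$ along a sequence, and let $\varphi$ run through a countable dense set.
\end{proof}

\section{Normality in an arbitrary base}\label{secall}

\begin{theorem}\label{all}
There is an absolute constant $C_0$ with the following property. If $\beta>1$ and $\widehat\mu(\xi)=O(|\xi|^{-C_0/\log\beta})$, then $\mu$-almost every point is $\beta$-normal.
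\end{theorem}

We will take $C_0\geq1$. If $\beta<2$, the hypothesis then makes $\mu$ absolutely continuous and the theorem follows from the ergodic theorem. So we assume $\beta\geq2$ throughout this section.

\subsection{Two Fourier estimates}
Given a finitely supported function $q:\IZ^N\to[0,\infty)$, let
\[
\sigma_q=\beta^{-N}\sum_{w\in\IZ^N}q(w)\,\delta_{x_w},\qquad
A(q)=\int_{-\beta^N}^{\beta^N}|\widehat{\sigma_q}(\xi)|\,d\xi .
\]

\begin{lemma}\label{compare}
There is an absolute constant $C$ such that, for $n\leq N$,
\[
\int q(w_1(x),\ldots,w_N(x))\,d\mu(x)\leq
C\beta^n\sup_{|I|=\beta^{-n}}\sigma_q(I)+CA(q)\sup_{|\xi|\geq\beta^n}|\widehat\mu(\xi)|,
\]
where $I$ ranges over intervals.
\end{lemma}

\begin{proof}
Fix a Schwartz function $\psi\geq0$ with $\psi\geq1$ on $[0,1]$ and $\widehat\psi$ supported in $[-1,1]$. Fix also a Schwartz function $\chi$ with $\widehat\chi=1$ on $[-1,1]$. Put $\psi_N(x)=\beta^N\psi(\beta^Nx)$ and $\chi_n(x)=\beta^n\chi(\beta^nx)$. The integrand is at most $G=\sigma_q*\psi_N$. The rapid decay of $\chi$ gives
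\[
|G*\chi_n|\leq\|\psi\|_1\sup|\sigma_q*\chi_n|\leq C\beta^n\sup_{|I|=\beta^{-n}}\sigma_q(I).
\]
The Fourier transform of $G-G*\chi_n$ is bounded by $C|\widehat{\sigma_q}|$ and vanishes unless $\beta^n\leq|\xi|\leq\beta^N$. By Fourier inversion, the integral of $G-G*\chi_n$ against $\mu$ is bounded by the second term.
\end{proof}

\begin{definition}
A weight of size $s\geq1$ is a function $h:\IZ\to[0,\infty)$, supported in $[-2\beta,2\beta]$, such that
\[
\sum_ah(a)\leq s,\qquad\sum_a|h(a+1)-2h(a)+h(a-1)|\leq\frac{24}s .
\]
\end{definition}

The indicator of a single digit is a weight of size $1$. With $b=\lfloor\beta\rfloor$, the function $h_*(a)=\max\{0,2-|a|/b\}$ is a weight of size $4b$, and $h_*\geq1$ on all digits.

\begin{lemma}\label{wiener}
There is an absolute constant $C_1\geq1$ such that $A(q)\leq2C_1^N$ whenever $q(w)=\prod_{j=1}^Nh_j(w_j)$ and the $h_j$ are weights.
\end{lemma}

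\begin{proof}
Let $H_j(\theta)=\sum_ah_j(a)e(-a\theta)$. Since $|1-e(\theta)|\geq4\|\theta\|$, a weight of size $s$ satisfies
\[
|H_j(\theta)|\leq\min\Big\{s,\frac{3}{2s\|\theta\|^2}\Big\}.
\]
So $\|H_j\|_1=\int_0^1|H_j|$ is at most an absolute constant. Bernstein's inequality for trigonometric polynomials gives $\|H_j'\|_1\leq4\pi\beta\|H_j\|_1$. Let
\[
J_k=\sup_{|I|=1}\int_I\prod_{j=1}^k|H_j(\theta\beta^{k-j})|\,d\theta,\qquad J_0=1.
\]
Cover a unit interval by $\lceil\beta\rceil$ consecutive intervals $I_a$ of length $1/\beta$. Their total length is at most $2$, and $\sup_{I_a}|H_k|\leq\beta\int_{I_a}|H_k|+\int_{I_a}|H_k'|$. The integral over $I_a$ of the product of the other factors is at most $J_{k-1}/\beta$. Hence $J_k\leq2(1+4\pi)\|H_k\|_1J_{k-1}$. Finally, $\widehat{\sigma_q}(\xi)=\beta^{-N}\prod_jH_j(\xi\beta^{-j})$, and the substitution $\xi=\theta\beta^N$ gives $A(q)\leq2J_N$.
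\end{proof}

\subsection{A smooth coding of the digits}
The indicator of the set of available digits has a Fourier series whose $L^1$ norm can be of order $\log\beta$. To avoid this loss, we split it into weights and show that the small weights are rarely used.

Let $1\leq t\leq\beta$ be an integer, and let $m\geq0$ be least with $2^m\geq t$. Define
\[
u_i(a)=\min\big\{1,\ 2^{-i}\max\{0,\min\{a+1,t-a\}\}\big\}.
\]
On $\IZ$, the function $u_0$ is the indicator of $\{0,\ldots,t-1\}$, and
\begin{equation}\label{split}
u_0=(u_0-u_1)+\cdots+(u_{m-1}-u_m)+u_m .
\end{equation}
On $\IR$, the function $u_i$ is piecewise linear and its slope has total variation at most $4\cdot2^{-i}$. The difference $u_i-u_{i+1}$ takes values in $[0,1]$ and is non-zero at fewer than $2^{i+2}$ integers. So the terms of \eqref{split} are weights of sizes $2^{i+2}$, for $i=0,\ldots,m$. These sizes are at most $8\beta$.

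We now define the moves available at a state $r$. Let $t=\lfloor\beta r\rfloor$. If $t\geq1$, each term of \eqref{split} is a move, leading to the state $1$. If $t<\beta r$, the indicator of $\{t\}$ is a move of size $1$, leading to the state $\beta r-t$. A path is a sequence of consecutive moves. By \eqref{state}, the moves at $r$ sum to the indicator of the digits allowed at $r$, and they lead to the correct states. Therefore, summing over paths of length $n$ from the state $1$,
\begin{equation}\label{unity}
\sum_{(h_1,\ldots,h_n)}\ \prod_{j=1}^nh_j(w_j)=
\begin{cases}1&\mbox{if $w$ is admissible,}\\0&\mbox{otherwise.}\end{cases}
\end{equation}

The cost of a move of size $s$ is $\log(8\beta/s)\in[0,\log8\beta]$, and the cost of a path is the sum of the costs of its moves. At any state,
\[
\sum_{\rm moves}e^{-{\rm cost}/2}\leq1+\sum_{i\geq0}2^{-i/2}<5 .
\]
So, from any given state,
\begin{equation}\label{count}
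\#\{\mbox{paths of length $k$ and cost at most $\Lambda$}\}\leq5^ke^{\Lambda/2}.
\end{equation}

Choose $x$ according to $\mu$. Given $x$, choose the $j$th move independently for each $j$, from among those available at the state $r(w_1(x)\ldots w_{j-1}(x))$, giving the move $h$ probability $h(w_j(x))$. This produces an infinite random path.

We fix the constant in theorem \ref{all} by $e^{C_0}=10C_1^2e^{24}$. For the rest of the section, $\mu$ satisfies the hypothesis of the theorem, so that
\begin{equation}\label{decay}
\sup_{|\xi|\geq\beta^n}|\widehat\mu(\xi)|=O(e^{-C_0n}).
\end{equation}

\begin{lemma}\label{cheap}
Almost surely, the first $n$ moves have cost at most $48n$ for all large $n$.
\end{lemma}

\begin{proof}
Suppose that the moves numbered $n+1,\ldots,2n$ have cost greater than $16n$. Stopping when this bound is first exceeded, we obtain a path $(h_1,\ldots,h_k)$ with $k\leq n$ and cost in $(16n,16n+\log8\beta]$. By lemma \ref{full}(1) and \eqref{count}, there are $O(n^25^ne^{8n})$ possibilities for this path.

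Fix one of them and put $N=n+k$. The probability that it occurs in these positions is at most $\int q(w_1(x),\ldots,w_N(x))\,d\mu$, where
\[
q(w)=\prod_{j=1}^nh_*(w_j)\prod_{i=1}^kh_i(w_{n+i}).
\]
Let $I$ be an interval of length $\beta^{-n}$, and suppose that $q(w)>0$ and $x_w\in I$. Since $|w_i|\leq2\beta$ and $\beta\geq2$, we have $|\sum_{i>j}w_i\beta^{-i}|\leq4\beta^{-j}$. So for $j\leq n$, once $w_1,\ldots,w_{j-1}$ are known, there are at most $10$ possibilities for $w_j$. Also, $h_*\leq2$, and the sizes of $h_1,\ldots,h_k$ have product at most $(8\beta)^ke^{-16n}$. Hence
\[
\beta^n\sigma_q(I)\leq20^n8^ke^{-16n}\leq160^ne^{-16n}.
\]
By lemmas \ref{compare} and \ref{wiener} and by \eqref{decay}, the probability that the moves $n+1,\ldots,2n$ have cost greater than $16n$ is
\[
O\big(n^25^ne^{8n}(160^ne^{-16n}+C_1^{2n}e^{-C_0n})\big)=O(n^22^{-n}).
\]
We apply the Borel--Cantelli lemma and sum over dyadic blocks. Almost surely, the first $n$ moves have cost at most $32n$ plus a quantity which does not depend on $n$.
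\end{proof}

\subsection{Proof of theorem \ref{all}}
For $w\in\IZ^n$, let $\gamma_n(w)$ be the part of the sum \eqref{unity} which comes from paths of cost at most $48n$. Let $g_n(x)=\gamma_n(w_1(x),\ldots,w_n(x))$. This is the conditional probability, given $x$, that the first $n$ moves have cost at most $48n$. By lemma \ref{cheap} and Fubini's theorem, $g_n\to1$ $\mu$-almost everywhere.

Let $v$ be an admissible word of length $\ell=\lceil K\log n\rceil$, with $n$ so large that $\ell\leq n$. Define $q$ on $\IZ^{n+\ell}$ by $q(wv)=\gamma_n(w)$ for $w\in\IZ^n$, and $q=0$ on words which do not end in $v$. By \eqref{unity} and lemma \ref{full}(4),
\[
\beta^n\sigma_q(I)\leq2(n+1)\beta^{-\ell}\qquad\mbox{whenever }|I|=\beta^{-n}.
\]
By \eqref{count}, $q$ is a sum of at most $5^ne^{24n}$ products of weights. Thus $A(q)\leq2\cdot5^ne^{24n}C_1^{2n}$. Lemma \ref{compare} and \eqref{decay} now give
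\[
\int_{f^{-n}I(v)}g_n\,d\mu=O(n\beta^{-\ell}+2^{-n})=O(n\beta^{-\ell}).
\]
The theorem follows from lemma \ref{crit} with $p=1$.\qed

\section{Normality in Pisot and Salem bases}\label{secPS}

\begin{theorem}\label{PS}
If $\beta$ is a Pisot or Salem number and $\mu$ has superlogarithmic decay, then $\mu$-almost every point is $\beta$-normal.
\end{theorem}

\begin{proof}
Let $d$ be the degree of $\beta$. For $z\in\IZ[\beta]$, let $z'\in\IR^{d-1}$ be the vector of its other conjugates, with each complex pair represented by a real and an imaginary part. Since $\beta$ is an algebraic integer, $\Gamma=\{(z,z'):z\in\IZ[\beta]\}$ is a lattice in $\IR^d$. For $x\in X$,
\[
f^nx=\beta^nx-z,\qquad\mbox{where }z=\sum_{j=1}^nw_j(x)\beta^{n-j}\in\IZ[\beta].
\]
The other conjugates of $\beta$ have modulus at most $1$, so $|z'|\leq Rn$ for a constant $R=R(\beta)$.

Fix a Schwartz function $\Psi\geq0$ on $\IR\times\IR^{d-1}$ such that $\Psi(t,u)\geq1$ for $|t|\leq1$ and $|u|\leq R$, and such that $\widehat\Psi$ is supported in the unit ball. Given an admissible word $v$ of length $\ell=\lceil K\log n\rceil$, let
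\[
G(y)=\sum_{z\in\IZ[\beta]}\Psi\big(\beta^\ell(y-z-x_v),\,z'/n\big).
\]
If $f^nx\in I(v)$, then $G(\beta^nx)\geq1$. Writing $\Gamma^*$ for the dual lattice, Poisson summation gives
\[
G(y)=\frac{n^{d-1}\beta^{-\ell}}{{\rm covol}(\Gamma)}\sum_{(\eta,\eta')\in\Gamma^*}\widehat\Psi(-\beta^{-\ell}\eta,\,n\eta')\,e(-\eta(y-x_v)).
\]
Only terms with $|\eta|\leq\beta^\ell$ and $|\eta'|\leq1/n$ contribute, and there are $O(\beta^\ell)$ of them. Let $2\delta$ be the length of a shortest non-zero vector of $\Gamma^*$. When $n\geq1/\delta$, every contributing term other than the origin has $|\eta|\geq\delta$. We integrate $G(\beta^nx)$ against $\mu$ and obtain
\[
\mu(f^{-n}I(v))=O\Big(n^{d-1}\beta^{-\ell}\big(1+\beta^\ell\sup_{|\xi|\geq\delta\beta^n}|\widehat\mu(\xi)|\big)\Big).
\]
Now $\beta^\ell\leq\beta n^{K\log\beta}$, while the supremum decays faster than every power of $n$. So lemma \ref{crit} applies with $g_n=1$ and $p=d-1$.
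\end{proof}

\section{Measures on the irregular set}\label{secexist}

\begin{theorem}\label{exist}
There is a set $E\subset(1,\infty)$ of Hausdorff dimension $0$ with the following property. Let $\beta>1$ and $t<1$, and let $\varphi\in C([0,1])$ have a non-empty irregular set. Then $\widehat X(\varphi,f_\beta)$ carries a measure $\mu$, with $\mu(I)=O(|I|^t)$ for intervals $I$, such that

(1) if $\beta$ is algebraic and neither Pisot nor Salem, then $\mu$ has superlogarithmic decay;

(2) if $\beta\notin E$, then $\widehat\mu(\xi)=O(|\xi|^{-s})$ for some $s>0$.
\end{theorem}

\begin{theorem}\label{lower}
There is an absolute constant $c_0>0$ such that, for Lebesgue almost every $\beta\geq1600$, the irregular set of $\varphi(x)=x$ carries a measure with $\widehat\mu(\xi)=O(|\xi|^{-c_0/\log\beta})$.
\end{theorem}

Both constructions use the following observation. An infinite concatenation of full words, infinitely many of which consist only of zeros, is the digit sequence of the number it represents. Indeed, appending zeros to a full word $w$ gives an interval whose closure is contained in $I(w)$.

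\subsection{Construction of the measure}

\begin{lemma}\label{build}
Let $\beta$, $t$ and $\varphi$ be as in theorem \ref{exist}, and let $d\geq1$ be an integer. There exist $N\geq d$, $c>0$ and a measure $\mu$ carried by $\widehat X(\varphi,f_\beta)$ such that $\mu(I)=O(|I|^t)$ and
\begin{equation}\label{product}
|\widehat\mu(\xi)|\leq\exp\Big(-c\sum_{k\geq0}\sum_{i=1}^d\|\xi\beta^{-kN-i}\|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be the modulus of continuity of $\varphi$, and let $V_N=\sum_{i=0}^N\omega(\beta^{-i})=o(N)$. If two points have the same first $N$ digits, their values of $S_N\varphi$ differ by at most $V_N$. If those digits differ in one place, the values differ by at most $2V_N$.

Let $\Delta>0$ be the gap between the upper and lower limits of the Birkhoff averages of some irregular point. Cutting its orbit into blocks of length $N$ shows that $\sup S_N\varphi-\inf S_N\varphi\geq N\Delta$. Let $\mathcal F$ be the set of full words of length $N$, let $\Phi(w)=S_N\varphi(x_w)/N$, and let $m$ be the mean of $\Phi$ over $\mathcal F$. By lemma \ref{full}(3), the set $\Phi(\mathcal F)$ has diameter at least $\Delta-4V_N/N$.

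Fix $\epsilon\in(0,1/2)$ with $1-2\epsilon>t$. By the above and lemma \ref{full}, we can choose $N$ so large that

(a) some $w^*\in\mathcal F$ has $|\Phi(w^*)-m|\geq\Delta/3$, and $2V_N/N<\epsilon\Delta/12$;

(b) $(\#\mathcal F)^{1-2\epsilon}\geq\beta^{tN}$;

(c) the words $0^{i-1}10^{N-i}$ belong to $\mathcal F$ for $1\leq i\leq d$.

Let $k_j=2^{2^j}$, and call an index $k$ special if $k_j\leq k<(1+\epsilon)k_j$ for some $j$. Choose independent words $w^0,w^1,\ldots\in\mathcal F$ as follows. If $k$ is not special, then $w^k$ is uniform. If $k$ is special, its law is the average of the uniform law and $\delta_{w^*}$. Let $\mu$ be the law of $x=\sum_k\beta^{-kN}x_{w^k}$. Almost surely $0^N$ occurs infinitely often, so the digit sequence of $x$ is $w^0w^1\ldots$.

By the strong law of large numbers, $\frac1k\sum_{i<k}\Phi(w^i)$ almost surely tends to $m$ along $k=k_j$, and to
\[
m+\frac{\epsilon}{2(1+\epsilon)}(\Phi(w^*)-m)
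\]
along $k=\lceil(1+\epsilon)k_j\rceil$. These averages are within $V_N/N$ of $S_{kN}\varphi(x)/kN$. By (a), $x$ is almost surely irregular.

For large $k$, at most $2\epsilon k$ of the first $k$ indices are special. By (b), each full interval $I(w^0\ldots w^{k-1})$ then has mass at most $\beta^{-tkN}$. These intervals are disjoint and have length $\beta^{-kN}$, so $\mu(I)=O(|I|^t)$.

Finally, $w^k$ takes each value in $\mathcal F$ with probability at least $\rho=1/(2\#\mathcal F)$. Pairing $0^N$ with a word from (c) gives
\[
|\mathbb E\,e(-\xi x_{w^k})|\leq1-2\rho+2\rho|\cos(\pi\xi\beta^{-i})|\leq\exp(-8\rho\|\xi\beta^{-i}\|^2)
\]
for each $i\leq d$. We take the geometric mean over $i$, replace $\xi$ by $\xi\beta^{-kN}$ and multiply over $k$. This gives \eqref{product}.
\end{proof}

\subsection{Algebraic bases}
We need a lower bound for the sum in \eqref{product}. Bounds by a small multiple of $\log\log|\xi|$ underlie the logarithmic decay theorems of \cite{BuS,VY,GY}. We need an arbitrarily large multiple, and for this we use the theorem of Schmidt and Schlickewei (see \cite[Corollary 7.2.5]{BG}).

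\begin{theorem}[Subspace Theorem]
Let $F$ be a number field, with absolute values normalised so that the product formula holds. Let $S$ be a finite set of places containing the archimedean ones. For each $\pp\in S$, let $L_{\pp,0},\ldots,L_{\pp,r}$ be linearly independent linear forms on $F^{r+1}$, and let $\delta>0$. The non-zero vectors $y$ of $S$-integers with
\[
\prod_{\pp\in S}\prod_{i=0}^r|L_{\pp,i}(y)|_\pp<\Big(\prod_{\pp\in S}\max_i|y_i|_\pp\Big)^{-\delta}
\]
lie in finitely many proper subspaces of $F^{r+1}$.
\end{theorem}

\begin{lemma}\label{dioph}
If $\beta>1$ is algebraic and neither Pisot nor Salem, then
\[
\lim_{n\to\infty}\ \inf_{\theta\in[1,\beta]}\ \frac1{\log n}\sum_{j=0}^{n-1}\|\theta\beta^j\|^2=\infty .
\]
\end{lemma}

\begin{proof}
Let $F=\IQ(\beta)$. Let $\pp_0$ be the place given by the inclusion $F\subset\IR$, and normalise so that $|\cdot|_{\pp_0}$ is the usual absolute value. Let $S$ consist of the archimedean places and those with $|\beta|_\pp\neq1$. Either $\beta$ is not an algebraic integer or it has another conjugate outside the closed unit disc. In both cases there is $\pp_1\in S\setminus\{\pp_0\}$ with $|\beta|_{\pp_1}>1$. Fix an integer $M$ with $|\beta|_{\pp_1}^M\geq\beta^2$.

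Let $P(z)=\sum_{i=0}^dp_iz^i\in\IZ[z]$ be the minimal polynomial of $\beta$. Write $P(z)=(z-\beta)Q(z)$, where $Q(z)=\sum_{i<d}q_iz^i$ has coefficients in $\IZ[\beta]$. Given $\theta\in[1,\beta]$, write $\theta\beta^j=K_j+\epsilon_j$ with $K_j\in\IZ$ and $|\epsilon_j|=\|\theta\beta^j\|$. Put
\[
u_j=\sum_{i<d}q_iK_{j+i},\qquad
a_j=u_{j+1}-\beta u_j=\sum_{i=0}^dp_iK_{j+i}=-\sum_{i=0}^dp_i\epsilon_{j+i}.
\]
The $a_j$ are bounded integers. If $a_j\neq0$, then one of $|\epsilon_j|,\ldots,|\epsilon_{j+d}|$ is at least $1/\sum|p_i|$.

The $u_j$ are $S$-integers, and they are bounded at each finite place. For an embedding $\tau$ of $F$ in $\mathbb C$, we have $\tau(u_j)=\theta\beta^jQ^\tau(\beta)+O(1)$. Here $Q^\tau(\beta)$ equals $P'(\beta)\neq0$ if $\tau$ is the inclusion, and equals $0$ otherwise. So, uniformly in $\theta$ and for large $j$,
\begin{equation}\label{sizes}
|u_j|_{\pp_0}\asymp\beta^j,\qquad|u_j|_\pp=O(1)\quad\mbox{for }\pp\in S\setminus\{\pp_0\}.
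\end{equation}

We claim that the number of $j\in[L,(M+1)L)$ with $a_j\neq0$ tends to infinity with $L$, uniformly in $\theta$. The lemma follows by applying this with $L=(M+1)^i$ and summing over $i$.

Suppose that the number stays bounded along a sequence of pairs $(L,\theta)$ with $L\to\infty$. We have
\[
\beta^{-ML}u_{(M+1)L}=u_L+\sum_{i=1}^{ML}a_{L+i-1}\beta^{-i}.
\]
By \eqref{sizes}, along a subsequence there are fixed $r\geq0$ and $b_1,\ldots,b_r\in F$, and exponents $n_i\in[1,ML]$ depending on $L$, such that
\begin{equation}\label{small}
\Big|u_L+\sum_{i=1}^rb_i\beta^{-n_i}\Big|_{\pp_1}=O(\beta^{-2L}).
\end{equation}
Take the least $r$ for which an estimate of this form holds along some subsequence.

Let $y=(u_L,\beta^{-n_1},\ldots,\beta^{-n_r})$. We use the coordinate forms $L_{\pp,i}(y)=y_i$, except that $L_{\pp_1,0}(y)=y_0+\sum b_iy_i$. Since $\beta$ is an $S$-unit, \eqref{sizes} and \eqref{small} give
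\[
\prod_{\pp\in S}\prod_{i=0}^r|L_{\pp,i}(y)|_\pp=O(\beta^{-L}),\qquad
\prod_{\pp\in S}\max_i|y_i|_\pp\leq e^{O(L)}.
\]
If $r=0$, this contradicts the product formula, because $u_L$ is a non-zero $S$-integer. If $r\geq1$, the Subspace Theorem gives a fixed non-trivial relation $c_0u_L+\sum c_i\beta^{-n_i}=0$ along a further subsequence. As real numbers, $|u_L|\to\infty$ and the $\beta^{-n_i}$ are bounded, so $c_0=0$. We can therefore use the relation to eliminate one of the terms $\beta^{-n_i}$ from \eqref{small}. This contradicts the minimality of $r$.
\end{proof}

\begin{proof}[Proof of theorem \ref{exist}]
Take $\mu$ from lemma \ref{build}, where $d$ is the degree of $\beta$ if $\beta$ is algebraic, and $d=1$ otherwise.

For (1), the numbers $\beta^{-1},\ldots,\beta^{-d}$ form a basis of $\IQ(\beta)$. So there is an integer $D\geq1$ such that $D\beta^{-j}$ is an integer combination of them for $1\leq j\leq N$. It follows from \eqref{product} that
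\[
|\widehat\mu(\xi)|\leq\exp\Big(-c'\sum_{j\geq1}\|D\xi\beta^{-j}\|^2\Big)
\]
for some $c'>0$. Write $|D\xi|=\theta\beta^n$ with $\theta\in[1,\beta)$. By lemma \ref{dioph}, the right hand side is $O(n^{-A})$ for every $A$.

For (2), we use the theorem of Erd\H{o}s and Kahane in the form of \cite[Proposition 2.2]{Sh}. For every $\gamma>1$ outside a set $E_0$ of Hausdorff dimension $0$, there is $\delta>0$ such that, for large $n$ and all $\theta\in[1,\gamma]$, at least $\delta n$ of the indices $j<n$ satisfy $\|\theta\gamma^j\|\geq\delta$. Let $E=\{\beta:\beta^N\in E_0\mbox{ for some }N\geq1\}$, which also has dimension $0$. If $\beta\notin E$, the terms of \eqref{product} with $i=1$ sum to at least a positive multiple of $\log|\xi|$ for large $|\xi|$.
\end{proof}

\subsection{Sharpness of the exponent}
Let $\epsilon=1/1600$. For $y\in\IR$, let $l_\beta(y)$ be the least integer $l\geq0$ with $\beta\|y\|\leq\epsilon2^l$.

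\begin{lemma}\label{EKw}
For Lebesgue almost every $\beta\geq1600$, for all large $n$ and all $\theta\in[1,\beta]$, we have $\sum_{j=0}^{n-1}l_\beta(\theta\beta^j)\geq n$.
\end{lemma}

\begin{proof}
Fix an integer $B\geq1600$. In this proof, implied constants depend only on $B$. Suppose that the inequality fails for some $\beta\in[B,B+1]$ and some $\theta$. Put $l_j=l_\beta(\theta\beta^j)$. There are at most $4^n$ possibilities for $(l_0,\ldots,l_{n-1})$, and we fix one.

Let $K_j$ be a nearest integer to $\theta\beta^j$, so that $K_j\geq\beta^j/2$ and $K_{j+1}\leq2\beta K_j$. The numbers $\delta_j=K_{j+1}-\beta K_j$ satisfy $|\delta_j|\leq2\epsilon2^{l_j+l_{j+1}}$ and $|\delta_j|\leq\beta$. Hence
\[
\Big|K_{j+2}-\frac{K_{j+1}^2}{K_j}\Big|=\Big|\delta_{j+1}-\delta_j\frac{K_{j+1}}{K_j}\Big|\leq12B\epsilon\,2^{l_j+l_{j+1}+l_{j+2}}.
\]
Since $B\epsilon\geq1$, the pair $(K_j,K_{j+1})$ leaves at most $25B\epsilon2^{l_j+l_{j+1}+l_{j+2}}$ possibilities for $K_{j+2}$. As $\sum l_j<n$, there are $O((200B\epsilon)^n)$ possible sequences $(K_0,\ldots,K_{n-1})$. Each confines $\beta$ to an interval of length $O(B^{-n})$ around $K_{n-1}/K_{n-2}$.

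So the inequality fails on a set of $\beta\in[B,B+1]$ of measure $O((800\epsilon)^n)=O(2^{-n})$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{lower}]
Let $m_j=\lfloor\beta\rfloor$ if $2^{2^i}\leq j<2^{2^{i+1}}$ for an even $i$, and let $m_j=\lfloor\beta/2\rfloor$ otherwise. Choose independent digits $w_j$, uniform on $\{0,\ldots,m_j-1\}$, and let $\mu$ be the law of $x=\sum w_j\beta^{-j}$. Each of these digits is a full word, so almost surely they are the digits of $x$. Their averages almost surely diverge, by the strong law of large numbers. Since $w_j=\beta f^{j-1}x-f^jx$, the Birkhoff averages of $\varphi(x)=x$ diverge as well.

We have $|\widehat\mu(\xi)|=\prod_{j\geq1}D_{m_j}(\xi\beta^{-j})$, where $D_m(y)=|\frac1m\sum_{a=0}^{m-1}e(ay)|$. Put $u=m\|y\|$. If $u\geq1$, then $D_m(y)\leq1/(2u)$. If $u\leq1$, we use
\[
1-D_m(y)^2=\frac2{m^2}\sum_{a,a'=0}^{m-1}\sin^2\pi(a-a')y
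\]
and keep the terms with $m/4\leq|a-a'|\leq m/2$, each of which is at least $u^2/4$. Together these give $D_m(y)\leq(1+u^2)^{-c}$ for all $m\geq2$, with $c>0$ absolute.

If $l=l_\beta(y)\geq1$ and $m\geq\beta/3$, then $u>\epsilon2^l/6$. Hence there is an absolute $c_0>0$ with $D_{m_j}(y)\leq e^{-c_0l_\beta(y)}$ for all $j$ and $y$. Write $|\xi|=\theta\beta^n$ with $\theta\in[1,\beta)$. For $\beta$ as in lemma \ref{EKw} and large $n$, the first $n$ factors give
\[
|\widehat\mu(\xi)|\leq e^{-c_0n}=O(|\xi|^{-c_0/\log\beta}).\qedhere
\]
\end{proof}

\subsection{Some final comments}

\begin{remark}
Suppose that $\widehat\mu(\xi)=O(|\xi|^{-s})$ for some $s>0$. By theorem \ref{PS}, almost every point is normal in all Pisot and Salem bases at once. By theorem \ref{all}, for each real $\beta\geq e^{C_0/s}$, almost every point is $\beta$-normal. Neither statement needs any invariance or self-similarity of $\mu$.
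\end{remark}

\begin{remark}
We have not shown that irregular sets have positive Fourier dimension for every algebraic base which is neither Pisot nor Salem, or even for $\beta=3/2$. With our construction, this would follow from a lower bound in lemma \ref{dioph} which is linear in $n$. No such bound is known for the sequences $\theta(3/2)^j$. Theorem \ref{exist} also gives no decay for transcendental $\beta\in E$.
\end{remark}

\begin{remark}
For all sufficiently large $\beta$, theorem \ref{all} and \cite{Tho} show that a non-empty irregular set has Fourier dimension strictly smaller than its Hausdorff dimension. We have made no attempt to optimise $C_0$, and the theorem gives no information when $\beta$ is small. We do not know whether the strict inequality holds for every $\beta>1$.
\end{remark}

\end{document}
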